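# Unique surgery descriptions from primorial slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kegel and Schmalian proved that every non-trivial knot in $S^3$ has infinitely many surgeries that arise from no other pair of a knot and a slope. We give a short proof. We take the numerator of the slope to be the product of all primes up to a large bound. Two elementary divisibility arguments then show that the surgered manifold determines the core of the surgery.

## 1. Introduction

Manifolds are smooth and oriented, and $\cong$ denotes orientation-preserving diffeomorphism. Knots lie in $S^3$, are unoriented, and are considered up to isotopy. A *description* of a 3-manifold $M$ is a pair $(J,t)$ of a knot and a slope $t\in\mathbb Q\cup\{\infty\}$ such that the surgery $J(t)$ satisfies $J(t)\cong M$.

**Theorem 1** (Kegel–Schmalian [KS, Theorem 1.1]). *For every non-trivial knot $K$ there are infinitely many slopes $t$ such that $(K,t)$ is the only description of $K(t)$.*

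We prove it in the following form.

**Theorem 2.** *Let $K$ be a non-trivial knot, let $N\ge5$ be sufficiently large in terms of $K$, and let $p$ be the product of the primes $\le N$. If*
$$\gcd(p,q)=1,\qquad q\equiv\pm2\pmod 5,\qquad |q|>(p+1)^2,$$
*then $(K,p/q)$ is the only description of $K(p/q)$.*

Every large $q$ with $q\equiv2\pmod 5$ and $q\equiv1\pmod{p/5}$ satisfies these conditions, so Theorem 1 follows.

### Previous work

Lackenby [La] proved that $J(p/q)\cong K(p/q)$ forces $J=K$ when $|p|\le|q|$ and $|q|$ is large in terms of $K$. Together with work of McCoy [Mc] and Sorya [So], his results give the same conclusion for all $p$. These theorems compare surgeries with the same slope.

In Theorem 1 the competing slope is arbitrary. The only earlier proof I know is that of [KS], which has four main steps.

1. Quadratic reciprocity and Dirichlet's theorem supply primes $p$ for which the linking form forces the competing denominator to be large.
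2. Sorya's theorem that a diffeomorphism matches the two surgered JSJ pieces [So, Proposition 1.2] is extended to unequal denominators, by rerunning her proof.
3. The knot is recovered by a separate argument for each of four types of piece. The hyperbolic case uses the 6-theorem and effective drilling estimates.
4. Floer-theoretic results on cosmetic surgery [NW, DLM] exclude cables of $K$ and other slopes on $K$.

### What is new

The proof below replaces the first step by a congruence modulo 5. It replaces the second and third by one short argument, Step 4, which matches the two surgery cores directly. Matching the cores recovers the slope along with the knot, so no theorem on cosmetic surgery is needed.

We use no result of [KS] or [So], and no theorem about characterising slopes. The inputs are the general facts of Section 2, on which the proof in [KS] also rests. The slopes of Theorem 2 are new as well. They have a fixed numerator, so the resulting manifolds all have the same homology.

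Three ideas are borrowed. The use of the linking form is due to [KS]. Highly divisible numerators appear in [KS, Section 5], for integer slopes on certain hyperbolic knots. Recognising the core as a short geodesic or an exceptional fibre of high order is the strategy of [La].

## 2. Standard facts

Write $E(J)$ for the exterior of $J$, with meridian $\mu$ and longitude $\lambda$. The slope $a/b$ is the class $a\mu+b\lambda$, with $\gcd(a,b)=1$ and $a\ge0$. The *core* of a Dehn filling is the core of the attached solid torus. *Hyperbolic* means that the interior has a complete hyperbolic metric of finite volume. Closed geodesics are primitive and unoriented.

For a Seifert fibration, $\chi$ denotes the Euler characteristic of the base orbifold. If a filling slope meets the fibre $d\ge1$ times, the fibration extends over the filling, and the core is a fibre of order $d$.

### A. JSJ decompositions

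A compact irreducible 3-manifold with empty or toral boundary is cut by its JSJ tori into *pieces*, each hyperbolic or Seifert fibred. These tori are unique up to isotopy. See [AFW, Chapter 1].

**(A1) Recognition** [AFW, Proposition 1.6.2]. Suppose disjoint tori cut a compact 3-manifold into parts, each hyperbolic or Seifert fibred with $\chi<0$. Then the manifold is irreducible and the tori are incompressible. They are the JSJ tori if and only if no torus receives isotopic Seifert fibres from its two sides.

**(A2) Rigidity.** Let $M'\cong M$ be closed and irreducible, with a hyperbolic metric or a Seifert fibration chosen on each piece. Suppose the Seifert pieces of $M$ have $\chi<0$. Then some orientation-preserving diffeomorphism $M'\to M$ takes pieces to pieces, is an isometry on the hyperbolic pieces, and preserves fibres on the Seifert pieces.

Fact (A2) combines uniqueness of the JSJ tori, Mostow–Prasad rigidity with Waldhausen's isotopy theorem [Wa], and uniqueness of Seifert fibrations ([Ja, Theorem VI.18] and [Sc, Theorem 3.9]).

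### B. Knot exteriors

For an $(r,s)$-cable, $s\ge2$ is the winding number and $\gcd(r,s)=1$, so $r\neq0$. Torus knots count as cables of the unknot. For a non-trivial knot $J$, let $Y_J$ be the piece of $E(J)$ containing $\partial E(J)$.

**(B1) Seifert pieces** ([JS, Lemma VI.3.4], [Bu, Theorem 4.18]). Every Seifert piece of $E(J)$ has $\chi<0$ and is one of the following:

- a *composing space*, the product of $S^1$ and a planar surface with at least three boundary circles;
- a *cable space*, fibred over an annulus with one exceptional fibre;
- a *torus knot exterior*, fibred over a disc with two exceptional fibres of coprime orders.

If $Y_J$ is a composing space, its fibre has slope $1/0$ on $\partial E(J)$. If $Y_J$ is of either other type, then $J$ is an $(r,s)$-cable, the fibre has slope $rs$, and $Y_J$ has an exceptional fibre of order $s$.

**(B2) Cabling** [Go, Corollary 7.3]. If $J$ is the $(r,s)$-cable of $J_0$ and $|a-brs|=1$, then $J(a/b)\cong J_0(a/(bs^2))$.

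**(B3) Gordon–Luecke** [GL]. An orientation-preserving diffeomorphism between exteriors of non-trivial knots takes meridian to meridian. Hence the knots are equal, and each slope $a/b$ is taken to $a/b$.

### C. Hyperbolic Dehn filling

Let $T$ be a boundary torus of a hyperbolic manifold $Y$. The *normalised length* $\hat L(\sigma)$ of a slope $\sigma$ on $T$ is its length in the flat metric of the cusp, scaled to have area 1.

**(C1) Thurston** ([Th], [BP, Chapter E]). There is $\varepsilon>0$, depending on $Y$, such that for all but finitely many $\sigma$, the filling $Y(\sigma)$ is hyperbolic and has at most one closed geodesic shorter than $\varepsilon$.

**(C2) Hodgson–Kerckhoff** ([HK1, HK2]; see also [CFP, Theorem 2.6]). For every $\varepsilon>0$ there is $L_\varepsilon>0$, independent of $Y$ and $T$, with the following property. If $\hat L(\sigma)\ge L_\varepsilon$, then $Y(\sigma)$ has a hyperbolic metric in which the core is a geodesic shorter than $\varepsilon$.

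## 3. Proof of Theorem 2

Choose $\varepsilon>0$ so small that no hyperbolic piece of $E(K)$ has a closed geodesic shorter than $\varepsilon$. If $Y_K$ is hyperbolic, also require that (C1) holds with this $\varepsilon$ for $Y=Y_K$ and $T=\partial E(K)$. Call a closed geodesic *short* if it is shorter than $\varepsilon$.

Let $N\ge\max(5,L_\varepsilon^2)$ be large enough that:

- every exceptional fibre in a piece of $E(K)$ has order at most $N$;
- if $Y_K$ is hyperbolic, every slope $a/b$ excluded in (C1) has $|b|\le N$.

Let $p$ and $q$ be as in the theorem, and put $M=K(p/q)$. Note that $5\mid p$, that $p\equiv2\pmod4$, and that $p\ge30$.

### Step 1. Every description of $M$ has the form $(J,p/n)$ with $|n|>N$.

The numerator is $p$ because $H_1(M)\cong\mathbb Z/p$.

The group $H_1(J(p/n))$ is generated by $\mu$. The cycle $p\mu$ bounds $D-n\Sigma$, where $D$ is a meridian disc of the filling and $\Sigma$ is a Seifert surface. A copy of $\mu$ pushed into $E(J)$ misses $D$ and meets $\Sigma$ once. So $\mu$ has self-linking $-n/p\in\mathbb Q/\mathbb Z$.

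In $H_1(M)$, the meridian of $J$ is $u$ times the meridian of $K$ for some unit $u$ modulo $p$. Hence $n\equiv u^2q\pmod p$. Since $u^2\equiv\pm1\pmod5$, we get $n\equiv\pm2\pmod 5$. Thus $|n|\ge2$. As $n$ is coprime to $p$, all its prime factors exceed $N$. ∎

Call a description $(J,p/n)$ of $M$ *degenerate* if $J$ is an $(r,s)$-cable with $|p-nrs|=1$. The description $(K,p/q)$ is non-degenerate, because for all cabling parameters $(r,s)$ we have
$$|p-qrs|\ \ge\ 2|q|-p\ >\ p. \tag{1}$$

### Step 2. The core of a non-degenerate description.

*Let $(J,p/n)$ be a non-degenerate description of $M$ with $J$ non-trivial, and put $Y=Y_J$. Then $J(p/n)$ is irreducible, and its pieces are $Y(p/n)$ and the other pieces of $E(J)$. In $Y(p/n)$, the core is:*

- *(a) a short geodesic, if $Y$ is hyperbolic;*
- *(b) an exceptional fibre of order $|n|$, if $Y$ is a composing space;*
- *(c) an exceptional fibre of order $d=|p-nrs|$, if $Y$ is a cable space or a torus knot exterior.*

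*In (b) and (c) the fibration extends that of $Y$, and it has $\chi<0$ if $Y(p/n)$ has boundary.*

*Proof.* (a) The filling $Y(1/0)$ is not hyperbolic. Otherwise $S^3=J(1/0)$ would be hyperbolic or, by (A1), would contain an incompressible torus. So $\hat L(1/0)<L_\varepsilon$ by (C2). In the flat metric of area 1, the vectors $\mu$ and $p\mu+n\lambda$ span a parallelogram of area $|n|$. Therefore
$$\hat L(1/0)\,\hat L(p/n)\ \ge\ |n|\ >\ L_\varepsilon^2 .$$
Hence $\hat L(p/n)>L_\varepsilon$, and (C2) applies.

(b) The filling slope meets the fibre $|n|\ge2$ times. The new base has at least two boundary circles and one cone point, so $\chi<0$.

(c) The filling slope meets the fibre $d$ times. We have $d\ne0$ because $n\nmid p$, and $d\neq1$ by non-degeneracy.

If $Y$ is a torus knot exterior, then $J(p/n)$ is Seifert fibred over $S^2$ with three exceptional fibres. It is irreducible and is its own only piece, so this case is complete.

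If $Y$ is a cable space, the new base is a disc with two cone points, and $\chi=-1+1/s+1/d$. This is negative unless $s=d=2$. But if $s=2$, then $n$ and $r$ are odd, so $nrs\equiv2\equiv p\pmod4$ and $4\mid d$. Hence $\chi<0$.

The filling changes neither the other pieces of $E(J)$ nor the fibres on its JSJ tori. So (A1) gives irreducibility and the claimed decomposition. ∎

### Step 3. The structure of $M$.

Apply Step 2 to $(K,p/q)$, and let $c\subset M$ be the core. Then:

- **(i)** *No hyperbolic piece of $M$ contains a short geodesic other than $c$.* For the unfilled pieces this is the choice of $\varepsilon$. For $Y_K(p/q)$ it follows from (a) and (C1), since $|q|>N$.
- **(ii)** *Every exceptional fibre other than $c$ has order at most $N$, and two distinct such fibres in one piece have coprime orders.* These are the exceptional fibres of $E(K)$, so this follows from the choice of $N$ and from (B1).
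- **(iii)** *If $c$ is an exceptional fibre, its order exceeds $p$.* This follows from $|q|>p$ in case (b), and from (1) in case (c).

Every Seifert piece of $M$ has $\chi<0$. The only case not yet covered is when $K$ is a torus knot, and there (iii) gives $\chi<-1+\frac12+\frac13+\frac1{30}<0$.

So $M$ contains an incompressible torus, is hyperbolic, or is Seifert fibred with $\chi<0$. In each case $\pi_1(M)$ is infinite. Hence $M$ is not a lens space, and every description of $M$ uses a non-trivial knot.

### Step 4. The only non-degenerate description of $M$ is $(K,p/q)$.

Let $(J,p/n)$ be a non-degenerate description, with core $c'$. Give the pieces of $J(p/n)$ the structures of Step 2, and take $f\colon J(p/n)\to M$ as in (A2). We claim that $f(c')=c$.

In case (a), $f(c')$ is a short geodesic, so the claim follows from (i). In case (b), $f(c')$ is an exceptional fibre of order $|n|>N$, so the claim follows from (ii).

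In case (c), the piece $Y_J(p/n)$ contains two distinct exceptional fibres: $c'$, of order $d=|p-nrs|$, and a fibre $e\subset Y_J$ of order $s$. Suppose $f(c')\ne c$. Then $d\le N<|n|$ by (ii), so
$$|n|s\ \le\ |nrs|\ \le\ p+d\ <\ p+|n| .$$
Thus $s\le p$, and (iii) shows that $f(e)\neq c$ as well. Applying (ii) to $f(e)$ and $f(c')$ gives
$$s\le N\qquad\text{and}\qquad\gcd(s,d)=1 .$$
But any prime factor of $s$ is then at most $N$. It therefore divides $p$, and hence also $d=|p-nrs|$. This contradiction proves the claim.

By uniqueness of tubular neighbourhoods, we may isotope $f$ so that it takes the filling solid torus around $c'$ onto the one around $c$. It then restricts to an orientation-preserving diffeomorphism $E(J)\to E(K)$ taking the slope $p/n$ to $p/q$. By (B3), $J=K$ and $n=q$. ∎

### Step 5. $M$ has no degenerate description.

A degenerate description satisfies $|n|\le|nrs|\le p+1$. If one exists, choose one, $(J,p/n)$, with $|n|$ maximal. By (B2), $M$ also has a description $(J_0,p/(ns^2))$. This fraction is in lowest terms, because $p=nrs\pm1$. Its denominator is larger in absolute value, so this description is non-degenerate. Step 4 gives $q=ns^2$. But then
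$$|q|=|n|s^2\le(nrs)^2\le(p+1)^2,$$
contrary to hypothesis. ∎

Steps 4 and 5 prove Theorem 2, and with it Theorem 1.

**Remark.** The appeal to Gordon–Luecke is to be expected, because Theorem 1 implies their theorem. Suppose $K(1/k)\cong S^3$ with $k\ne0$, and let $J$ be the core. Then $K(a/b)\cong J(a/(b-ka))$ for every slope $a/b$, so only the slope $0$ could give a unique description.
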